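\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Adaptivity of the NPMLE in general mixture models:\\ a criterion, a phase transition and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
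We determine when the nonparametric maximum likelihood estimator (NPMLE) converges at the parametric rate, for two broad classes of mixture models on a compact subset of $\bR^d$. For an identifiable analytic kernel, the rate is parametric and the likelihood ratio statistic is tight if and only if only finitely many components can be concealed in the true mixture. This holds at every finite mixture of a location family, and it fails for Gaussian location--scale mixtures. For ordinary smooth kernels there is a phase transition at two derivatives. At a finite mixture, the likelihood ratio statistic and $n$ times the chi-square error are bounded above the threshold, of exact order $\log\log n$ at it, and of exact order $\log n$ below it. For the kernel $e^{-|x|}$, these are the cases $d\ge3$, $d=2$ and $d=1$. Finally, we bound both quantities at every mixing distribution by a count of dyadic cubes. The resulting exact polynomial rates show that the NPMLE adapts to the intrinsic dimension of the mixing distribution.
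\end{abstract}

\section{Introduction}

The NPMLE of Kiefer and Wolfowitz (1956) fits a mixture without a tuning parameter and without a choice of the number of components. Its theory is most complete for Gaussian location mixtures, where nearly parametric bounds (Saha and Guntuboyina, 2020) have recently been sharpened to minimax rates (Hundrieser and Manole, 2026; Wang and Li, 2026). A separate question is whether the estimator improves by itself when the truth is simple. We answer this question for analytic kernels and for ordinary smooth kernels, in every dimension.

Let $\Theta\subset\bR^d$ be compact, let $p_\theta$, $\theta\in\Theta$, be densities with respect to a measure $\mu$, and let $\cG$ be the set of probability measures on $\Theta$. Write $f_g=\int p_\theta\,\dif g(\theta)$. The data $X_1,\dots,X_n$ are i.i.d.\ from $f_0=f_{g_0}$, and $\hat g$ is a maximizer of $\ell_n(g)=\sum_i\log f_g(X_i)$ over $\cG$. We study
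\[
L_n=2\{\ell_n(\hat g)-\ell_n(g_0)\},\qquad
R_n=n\,\chi^2(f_{\hat g},f_0)=n\int\frac{(f_{\hat g}-f_0)^2}{f_0}\,\dif\mu .
\]
We say that \emph{parametric adaptation} occurs at $g_0$ if both are $O_\bP(1)$.

For Gaussian and Poisson kernels, Zhang and Volgushev (2026) proved that parametric adaptation occurs at every finitely discrete $g_0$. Aza\"is et al.\ (2009) had treated a point mass, and Han et al.\ (2026) have since shown that the Gaussian NPMLE also has $O_\bP(1)$ atoms in this situation. The proof of Zhang and Volgushev rests on Hermite and Charlier expansions, and they ask how general the phenomenon is. For other exponential families, Zhang (2026) obtains an almost parametric rate. Our first theorem gives a necessary and sufficient condition for all identifiable analytic kernels. It shows that finite support of $g_0$ is not enough, even for normal components.

Much less is known for kernels with finitely many derivatives, such as the Laplace density. For univariate Laplace mixtures, Scricciolo (2018) proved a Hellinger rate of $n^{-3/8}$ up to a logarithm; see Xiong et al.\ (2026) for recent work on this estimator. Worst-case rates in such models are polynomially slower than parametric, so there is far more to gain from adaptation than in the Gaussian case. Our second theorem shows that the NPMLE always gains it, up to a factor $1$, $\log\log n$ or $\log n$ that we determine exactly.

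Finally, Zhang and Volgushev showed that $L_n$ diverges when $g_0$ has infinite support, and asked how fast. Our third theorem answers this for ordinary smooth kernels: within a factor $\log n$ at every $g_0$, and exactly when $g_0$ is spread evenly over a $k$-dimensional set. In the latter case it also gives the exact rate of the NPMLE, which improves polynomially as $k$ decreases.

\section{Adaptivity phenomenon in analytic mixture models}

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L_2(f_0\dif\mu)$, and $|\cdot|$ is the Euclidean norm. For a signed measure $\nu$ and $g\in\cG$, put
\[
P_\theta=p_\theta/f_0,\qquad P_\nu=\int P_\theta\,\dif\nu(\theta),\qquad \xi_g=P_g-1,
\]
so that $\chi^2(f_g,f_0)=\|\xi_g\|^2$. The \emph{score set} is $\mathcal S=\{\xi_g/\|\xi_g\|:\xi_g\ne0\}$. This section uses the following assumption.

\begin{enumerate}
\item[(AN)] The set $\Theta$ is compact and semialgebraic, for example a box or a ball. The densities $p_\theta$ are linearly independent, which means that finite mixtures are identifiable. For each $x$, the map $\theta\mapsto p_\theta(x)$ extends holomorphically to a fixed complex neighborhood of $\Theta$ and is real at real points. On this neighborhood $|p_\theta|\le Ff_0$, where $F\in L_q(f_0\dif\mu)$ for some $q>2$.
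\end{enumerate}

The behavior of the NPMLE is decided by the \emph{contact set}
\[
\cZ(g_0)=\Big\{\theta\in\Theta:\ \inf_{g\in\cG:\ g(\{\theta\})>0}\frac{\chi(f_g,f_0)}{g(\{\theta\})}=0\Big\}.
\]
Thus $\theta\in\cZ(g_0)$ if a component at $\theta$ can be concealed: the rest of the mixture can be rearranged so that the density changes by much less than the weight of that component. Lemma~\ref{lem:dual} below implies that $\cZ(g_0)\supseteq\supp g_0$.

\begin{theorem}\label{thm:an}
Assume (AN), and let $g_0\in\cG$ be arbitrary.
\begin{enumerate}
\item If $\cZ(g_0)$ is finite, then $R_n=L_n+o_\bP(1)$, and $L_n$ converges in distribution to $\sup_{u\in\mathcal S}(\bG u)_+^2<\infty$. Here $\bG$ is the centered Gaussian process with covariance $\langle u,u'\rangle$.
\item If $\cZ(g_0)$ is infinite, then $L_n\to\infty$ and $R_n\to\infty$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}[The exact maximizer]
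For $g_0$ with infinite support, Zhang and Volgushev (2026) showed that some estimator with large likelihood misses the parametric rate. They left open whether $\hat g$ itself does. The second part settles this.
\end{remark}

\begin{remark}[Identifiability]
The theorem does not assume strong identifiability (Chen, 1995), that is, linear independence of the first two derivatives of the kernel. Such conditions are central to the local theory of finite mixtures; see Gassiat and van Handel (2014). Here the likelihood is maximized over all of $\cG$, and degeneracies of any finite order are allowed.
\end{remark}

\subsection{Certificates and the parametric rate}

For $h\in L_2(f_0\dif\mu)$, write $h^*(\theta)=\langle h,P_\theta\rangle=\int hp_\theta\,\dif\mu$. Call $h$ a \emph{certificate} if $h^*\ge0$ on $\Theta$ and $\int hf_0\,\dif\mu=0$. Then $h^*$ vanishes on $\supp g_0$, and
\begin{equation}\label{eq:cert}
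\int h^*\,\dif g=\langle h,\xi_g\rangle\le\|h\|\,\|\xi_g\|,\qquad g\in\cG .
\end{equation}
So a certificate converts closeness of densities into a bound on the mass that $g$ places away from the zeros of $h^*$. Let $\cC$ be the closure of the convex cone $\{t\xi_g:t\ge0,\ g\in\cG\}$.

\begin{lemma}\label{lem:dual}
Under (AN), the following are equivalent: (a) $\theta\in\cZ(g_0)$; (b) $h^*(\theta)=0$ for every certificate $h$; (c) $1-P_\theta\in\cC$. Moreover, there is a certificate $h$ for which the zero set of $h^*$ in $\Theta$ is exactly $\cZ(g_0)$.
\end{lemma}

The next lemma replaces the expansions in orthogonal polynomials. It needs no analyticity.

\begin{lemma}\label{lem:donsker}
Let $m\ge1$. Suppose that $\theta\mapsto P_\theta(x)$ is $C^{m+1}$ on a fixed neighborhood of $\Theta$, and that its derivatives of order at most $m+1$ are dominated by a function in $L_2(f_0\dif\mu)$. Suppose that some certificate satisfies $h^*\ge c\dist(\cdot,Z)^m$ on $\Theta$, where $c>0$ and $Z\subset\Theta$ is finite. Then $\mathcal S$ is Donsker and has a square-integrable envelope.
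\end{lemma}

Certificates of this kind are familiar from super-resolution (de Castro and Gamboa, 2012; Cand\`es and Fernandez-Granda, 2014). The polynomial $\prod_j(\theta-\theta_j)^2$ plays this role in Wu and Yang (2020) and in Zhang and Volgushev (2026). Theorem~\ref{thm:an} shows that, for analytic kernels, they are the only source of parametric adaptation.

\subsection{Statistical consequences}

\begin{corollary}\label{cor:ex}
Let $g_0$ be finitely discrete.
\begin{enumerate}
\item Parametric adaptation occurs for every location family $p_\theta=p(\cdot-\theta)$ on $\bR^d$ that satisfies (AN). Examples are the logistic and Student families, including the Cauchy.
\item It occurs for every exponential family $p_\theta(x)=e^{\theta^\top x-A(\theta)}$ that satisfies (AN), provided $\mu$ has a Lebesgue density bounded away from zero on some ball, or charges every point of $\{0,1,\dots\}^d$.
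\item Let $p_\theta$ be the $N(\theta_1,\theta_2)$ density and $\Theta=[-a,a]\times[v_-,v_+]$, where $0<v_-<v_+<2v_-$. Suppose that the atoms of $g_0$ have means in $(-a,a)$. If all of them have variance $v_-$, parametric adaptation occurs. Otherwise $L_n\to\infty$ and $R_n\to\infty$ in probability.
\end{enumerate}
\end{corollary}

\begin{remark}[Unknown variances]
The third part applies even when $f_0$ is a single normal density. The obstruction is the maximum principle: $h^*$ solves the heat equation, so it cannot have an isolated minimum in the interior of $\Theta$. The same equation slows parameter estimation in overfitted finite mixtures (Ho and Nguyen, 2016). For the NPMLE it also destroys the parametric rate for the density.
\end{remark}

\section{Adaptivity phenomenon for ordinary smooth kernels}

For a signed measure $\nu$ with Fourier transform $\hat\nu$, let $\|\nu\|_{-s}^2=\int|\hat\nu(\omega)|^2(1+|\omega|^2)^{-s}\dif\omega$. This is the norm of the Sobolev space $H^{-s}$.

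\begin{enumerate}
\item[(OS)] The densities $p_\theta$ are positive, and are defined and continuous in $\theta$ on a bounded open set $\Theta'\supset\Theta$. There are $b\ge1$ and $s>d$ such that $p_\theta\le b\,p_{\theta'}$ for all $\theta,\theta'\in\Theta'$, and
\[
b^{-1}\|\nu\|_{-s}\le\|P_\nu\|\le b\,\|\nu\|_{-s}
\]
for all finite signed measures $\nu$ on $\Theta'$.
\end{enumerate}

Because likelihood ratios are bounded, the assumption holds for all $g_0$, with a common constant, once it holds for one. It covers the usual isotropic deconvolution models.

\begin{proposition}\label{pro:os}
Let $p$ be a positive continuous density on $\bR^d$ with $|\hat p(\omega)|\asymp(1+|\omega|)^{-s}$, where $s>d$. Suppose that outside a compact set $p$ is smooth and $|\partial^ap|\le C_ap$ for all $a$. Then $p_\theta=p(\cdot-\theta)$ satisfies (OS).
\end{proposition}

The relevant index is $\alpha=s-d/2$, the smoothness of $\theta\mapsto P_\theta$ as a map into $L_2$. This map is twice differentiable exactly when $\alpha>2$. We write $T_n\asymp_\bP a_n$ if $T_n/a_n$ and $a_n/T_n$ are both $O_\bP(1)$.

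\begin{theorem}\label{thm:finite}
Assume (OS), let $g_0$ be finitely discrete, and put
\[
\kappa_n=\begin{cases}1,&\alpha>2,\\ \log\log n,&\alpha=2,\\ \log n,&\alpha<2.\end{cases}
\]
\begin{enumerate}
\item There is a constant $C$, depending on the model and on $g_0$, such that $\bE L_n+\bE R_n\le C\kappa_n$ for all $n\ge3$.
\item If $\alpha\le2$ and $g_0$ has an atom in the interior of $\Theta$, then $L_n\asymp_\bP\kappa_n$ and $R_n\asymp_\bP\kappa_n$.
\end{enumerate}
\end{theorem}

\begin{remark}[Laplace noise]
The density $p(x)\propto e^{-|x|}$ has $\hat p(\omega)=(1+|\omega|^2)^{-(d+1)/2}$, so $\alpha=1+d/2$. At a finite mixture with an interior atom, $L_n$ therefore grows like $\log n$ on the line and like $\log\log n$ in the plane. It is tight in dimensions three and higher, although the kernel has a cusp.
\end{remark}

\begin{remark}[Source of the logarithms]
An atom can be split symmetrically at any small distance $t$. If $\alpha>2$, all such splits in a given direction produce nearly the same score. If $\alpha<2$, the scores decorrelate on the scale $\log(1/t)$, and if $\alpha=2$, on the scale $\log\log(1/t)$. The factor $\log n$ is analogous to the one in shape-constrained estimation (Groeneboom and Pyke, 1983; Chatterjee et al., 2015; Bellec, 2018).
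\end{remark}

\section{Adaptivity beyond finitely discrete mixing distributions}

Let $Q$ range over the half-open dyadic cubes of $\bR^d$ with side length $r_Q\le1$, and let $7Q$ be the concentric cube with side $7r_Q$. Call $Q$ \emph{$n$-resolvable} if
\[
\sqrt n\;g_0(7Q)\,r_Q^{\alpha}\ge1 .
\]
Informally, the mass near $Q$ is then large enough for changes at scale $r_Q$ to be detected. Let $D_n$ be one plus the number of $n$-resolvable cubes. Let $M_n$ be the largest number of such cubes with a common side length. Since resolvable cubes have $r_Q\ge n^{-1/(2\alpha)}$,
\[
M_n\le D_n\le1+CM_n\log(en).
\]
We call $g_0$ \emph{$k$-regular}, for $0<k\le d$, if $g_0(B(\theta,r))\asymp r^k$ for $\theta\in\supp g_0$ and $r\le1$. An example is a density bounded above and below on a compact $k$-dimensional submanifold. The index $k$ need not be an integer.

\begin{theorem}\label{thm:all}
Assume (OS).
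\begin{enumerate}
\item For all $g_0\in\cG$ and all $n$, we have $\bE L_n+\bE R_n\le CD_n$, where $C$ does not depend on $g_0$.
\item If $g_0$ is not finitely discrete, then $M_n\to\infty$ and $M_n/L_n=O_\bP(1)$.
\item If $g_0$ is $k$-regular, then
\[
L_n\asymp_\bP n^{k/(2k+2s-d)},\qquad \chi^2(f_{\hat g},f_0)\asymp_\bP n^{-(k+2s-d)/(2k+2s-d)} .
\]
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:finite}, this gives a complete dichotomy. Under (OS), for $g_0$ supported in the interior of $\Theta$, the statistic $L_n$ is tight if and only if $g_0$ is finitely discrete and $\alpha>2$.

\begin{remark}[Uniform bounds]\label{rem:unif}
There are at most $C\min\{2^{jd},\sqrt n\,2^{-j\alpha}\}$ resolvable cubes of side $2^{-j}$. Hence $D_n\le Cn^{d/(2s+d)}$ for every $g_0$, which gives the classical rate $n^{-2s/(2s+d)}$ for the squared error. If $g_0$ has $J$ atoms, then $D_n\le CJ\log(en)$, with no condition on their weights or separation. Counting cubes in this way goes back to Birman and Solomjak (1967).
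\end{remark}

\begin{remark}[Other estimators]
Let $N_n$ stand for $\kappa_n$ in Theorem~\ref{thm:finite}(2), or for $M_n$ in Theorem~\ref{thm:all}(2). The proofs also show that no estimator has chi-square risk $o(N_n/n)$ uniformly over $\{g:\chi^2(f_g,f_0)\le N_n/n\}$; see Lemma~\ref{lem:lower}.
\end{remark}

The bounds carry over to the mixing distribution, in the Wasserstein distances $\mathcal W_1$ and $\mathcal W_2$.

\begin{corollary}\label{cor:demix}
Under (OS), $\bE\,\mathcal W_1(\hat g,g_0)\le C(D_n/n)^{1/(2s)}$. If $g_0$ is finitely discrete, then $\bE\,\mathcal W_2(\hat g,g_0)\le C(\kappa_n/n)^{1/4}$ for $n\ge3$.
\end{corollary}

\section{Summary and discussion}

Parametric adaptation of the NPMLE is not special to Gaussian and Poisson kernels, and it is not universal. For analytic kernels it is equivalent to the existence of a certificate with finitely many zeros (Theorem~\ref{thm:an}). For ordinary smooth kernels certificates always exist at finite mixtures, and what matters is whether the kernel has two derivatives in $L_2$ (Theorem~\ref{thm:finite}). For these kernels the estimator also adapts to the size of an infinite support (Theorem~\ref{thm:all}).

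Several questions remain. At a general $g_0$, our upper and lower bounds for $L_n$ may differ by a factor $\log n$. Assumption (OS) excludes kernels with moving support and anisotropic kernels, such as products of Laplace densities. We also do not know the limit law of $L_n$, after centering and scaling, when $\alpha\le2$.

\section*{References}
\begingroup\small\parindent0pt\parskip2pt

Aza\"is, J.-M., Gassiat, E. and Mercadier, C. (2009). The likelihood ratio test for general mixture models with or without structural parameter. \emph{ESAIM Probab. Stat.} 13.

Bellec, P. C. (2018). Sharp oracle inequalities for least squares estimators in shape restricted regression. \emph{Ann. Statist.} 46.

Bierstone, E. and Milman, P. D. (1988). Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} 67.

Birman, M. S. and Solomjak, M. Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Mat. Sb.} 73.

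Cand\`es, E. J. and Fernandez-Granda, C. (2014). Towards a mathematical theory of super-resolution. \emph{Comm. Pure Appl. Math.} 67.

Chatterjee, S., Guntuboyina, A. and Sen, B. (2015). On risk bounds in isotonic and other shape restricted regression problems. \emph{Ann. Statist.} 43.

Chen, J. (1995). Optimal rate of convergence for finite mixture models. \emph{Ann. Statist.} 23.

de Castro, Y. and Gamboa, F. (2012). Exact reconstruction using Beurling minimal extrapolation. \emph{J. Math. Anal. Appl.} 395.

Gassiat, E. (2002). Likelihood ratio inequalities with applications to various mixtures. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38.

Gassiat, E. and van Handel, R. (2014). The local geometry of finite mixtures. \emph{Trans. Amer. Math. Soc.} 366.

Giannopoulos, A. A. (1997). On some vector balancing problems. \emph{Studia Math.} 122.

Groeneboom, P. and Pyke, R. (1983). Asymptotic normality of statistics based on the convex minorants of empirical distribution functions. \emph{Ann. Probab.} 11.

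Han, Y., Shen, Y. and Wu, Y. (2026). Self-regularization and structural adaptation of NPMLE for Gaussian mixture models in all dimensions. arXiv:2610.40566.

Ho, N. and Nguyen, X. (2016). Convergence rates of parameter estimation for some weakly identifiable finite mixtures. \emph{Ann. Statist.} 44.

Hundrieser, S. and Manole, T. (2026). Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.

Kiefer, J. and Wolfowitz, J. (1956). Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. \emph{Ann. Math. Statist.} 27.

Liu, X. and Shao, Y. (2003). Asymptotics for likelihood ratio tests under loss of identifiability. \emph{Ann. Statist.} 31.

Meir, R. and Zhang, T. (2003). Generalization error bounds for Bayesian mixture algorithms. \emph{J. Mach. Learn. Res.} 4.

Meyer, Y. (1992). \emph{Wavelets and Operators}. Cambridge University Press.

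Saha, S. and Guntuboyina, A. (2020). On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. \emph{Ann. Statist.} 48.

Scricciolo, C. (2018). Bayes and maximum likelihood for $L^1$-Wasserstein deconvolution of Laplace mixtures. \emph{Stat. Methods Appl.} 27.

\v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62.

Talagrand, M. (2021). \emph{Upper and Lower Bounds for Stochastic Processes}, 2nd ed. Springer.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Wang, X. and Li, Z. (2026). Sharp Hellinger risk of the multivariate Gaussian NPMLE. arXiv:2611.31728.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48.

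Xiong, Y., Ju, N. P. and Rao, V. (2026). Statistical properties of nonparametric MLE under Laplace noise. arXiv:2608.25997.

Zhang, Y. (2026). Fast computation and theoretical guarantees for the NPMLE in exponential family mixtures. arXiv:2604.19725.

Zhang, Y. and Volgushev, S. (2026). Adaptivity of the NPMLE to finitely discrete mixing distributions in Gaussian/Poisson mixtures. arXiv:2604.12087.

\endgroup

\section{Supplement}

We write $\bP_n$ for the empirical measure, $\bG_n$ for the empirical process, and $\hat\xi=\xi_{\hat g}$. The positive constants $c,C$ may change from line to line. Under either assumption $\hat g$ exists, because $\cG$ is weakly compact and the likelihood is continuous.

\subsection{Proofs of the main results under (AN)}

We use two known results.
\begin{enumerate}
\item[(F1)] (Zhang and Volgushev, 2026, Theorem 6.2, building on Gassiat, 2002, and Liu and Shao, 2003.) Consider a class of densities that is star-shaped about $f_0$ and has finite chi-square divergences from $f_0$. Suppose its score set is Donsker with a square-integrable envelope. Then the likelihood ratio statistic and $n$ times the chi-square error of the maximum likelihood estimator both equal $\sup_u(\bG_nu)_+^2+o_\bP(1)$, where $u$ ranges over the score set.
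\item[(F2)] (\L ojasiewicz inequality; Bierstone and Milman, 1988, Theorem 6.4.) Let $w$ be real-analytic near a compact semialgebraic set $\Theta$, and let $Z\neq\emptyset$ be its zero set in $\Theta$. Then $|w|\ge c\dist(\cdot,Z)^m$ on $\Theta$ for some integer $m$.
\end{enumerate}
Under (AN), each $h^*$ is real-analytic near $\Theta$, since $|h|F$ is $f_0\dif\mu$-integrable. By Cauchy's estimates, each derivative of $P_\theta$ is dominated by a multiple of $F$ on a smaller neighborhood.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
By \eqref{eq:cert}, $g(\{\theta\})h^*(\theta)\le\|h\|\|\xi_g\|$. So (a) implies (b).

If (c) fails, separation gives an $h$ that is nonnegative on $\cC$ and has $\langle h,1-P_\theta\rangle<0$. All these functions are orthogonal to constants, so we may take $\langle h,1\rangle=0$. Then $h^*(\theta')=\langle h,P_{\theta'}-1\rangle\ge0$ for all $\theta'$, while $h^*(\theta)>0$. So (b) implies (c).

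If $\|t\xi_g+P_\theta-1\|\le\eps$, then $g'=(tg+\delta_\theta)/(t+1)$ satisfies $\|\xi_{g'}\|\le\eps/(t+1)\le\eps g'(\{\theta\})$. So (c) implies (a).

Finally, the relatively open sets $\{h^*>0\}$ cover $\Theta\setminus\cZ(g_0)$. Choose a countable subcover, given by certificates $h_i$ of norm one, and take $h=\sum_i2^{-i}h_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:donsker}]
Choose $\eta>0$ so that the balls $B(z,\eta)$, $z\in Z$, are disjoint and the closed $\eta$-neighborhood $\Theta_\eta$ of $\Theta$ lies in the domain of smoothness. Let $V$ be the span of the functions $\partial^aP_z$ with $z\in Z$ and $|a|<m$. Since $\supp g_0\subseteq Z$, we have $1\in V$. Let $\mathcal A$ consist of all functions
\[
\sum_{|a|\le m}\int_{\Theta_\eta}\partial^aP_\theta\,\dif\pi_a(\theta),
\]
where the $\pi_a$ are signed measures whose total variations sum to at most one.

The class $\{\partial^aP_\theta:|a|\le m,\ \theta\in\Theta_\eta\}$ is a finite union of Lipschitz parametric classes with square-integrable Lipschitz coefficient, so it is Donsker. Every element of $\mathcal A$ is a dominated pointwise limit of absolutely convex combinations from this class. Hence $\mathcal A$ is Donsker (van der Vaart and Wellner, 1996, Theorems 2.10.2 and 2.10.3), and it has a square-integrable envelope.

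For $\theta\in B(z,\eta)$, Taylor's formula with integral remainder gives $P_\theta\in V+C\dist(\theta,Z)^m\mathcal A$. For the remaining $\theta\in\Theta$ this holds because $P_\theta\in\mathcal A$ and $\dist(\theta,Z)\ge\eta$. Integrating against $g$ and using \eqref{eq:cert}, we obtain $\xi_g=v+C\|\xi_g\|w$ with $v\in V$ and $w\in\mathcal A$. Since $\mathcal A$ is bounded in $L_2$, also $\|v\|\le C\|\xi_g\|$. Thus $\mathcal S$ is contained in the sum of $C\mathcal A$ and a bounded subset of the finite-dimensional space $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:an}]
Suppose $\cZ(g_0)$ is finite. By (F2), the certificate from Lemma~\ref{lem:dual} satisfies the condition of Lemma~\ref{lem:donsker}. The first part now follows from (F1).

Suppose $\cZ(g_0)$ is infinite. By Lemma~\ref{lem:dual}, $\pm(P_\theta-1)\in\cC$ for all $\theta\in\cZ(g_0)$. By linear independence, $\cC$ therefore contains a subspace $U$ of any given dimension $K$. Let $u_1,\dots,u_K$ be an orthonormal basis of $U$. Then $T_n=\sum_k(\bG_nu_k)^2$ converges in distribution to $\chi^2_K$.

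\emph{Divergence of $L_n$.} Take a $1/2$-net $w_1,\dots,w_N$ of the unit sphere of $U$, so that $\max_i\bG_nw_i\ge\sqrt{T_n}/2$. Choose $w_i'\in\mathcal S$ with $\|w_i-w_i'\|\le1/N$. Then $\bE\max_i|\bG_n(w_i-w_i')|\le1$. Apply (F1) to the union of the $N$ segments from $f_0$ with scores $w_i'$. This gives
\[
\sqrt{L_n}\ge\tfrac12\sqrt{T_n}-\max_i|\bG_n(w_i-w_i')|-o_\bP(1).
\]
Since $K$ is arbitrary, $L_n\to\infty$ in probability.

\emph{Divergence of $R_n$.} Fix $g\in\cG$ and $A>0$. Optimality of $\hat g$ gives $\bP_n(f_g/f_{\hat g})\le1$. Since $1/(1+x)\ge1-\min(x,1)$ for $x>-1$, it follows that $\bP_n[P_g\{1-\min(\hat\xi,1)\}]\le1$. Moreover, $\langle P_g,\min(\hat\xi,1)\rangle\le\langle\xi_g,\hat\xi\rangle$. Therefore
\begin{equation}\label{eq:kkt}
\bG_n\xi_g\le\sqrt n\,\langle\xi_g,\hat\xi\rangle+\bG_n[P_g\min(\hat\xi,1)].
\end{equation}

We claim that the class $\{P_g\min(\xi_{g'},1):g'\in\cG\}$ is Donsker. Cover $\Theta$ by finitely many small polydiscs, and expand $P_\theta$ on each to degree $C\log(1/\eps)$. This approximates every $\xi_{g'}$, with error $\eps F$, by a combination of $C\log^d(1/\eps)$ fixed functions bounded by $CF$, with bounded coefficients. Discretizing the coefficients gives $\exp\{C\log^{d+1}(1/\eps)\}$ brackets of width $C\eps F$. They induce brackets for our class of $L_2$ size at most $\|F\min(C\eps F,2)\|\le C\eps^{\gamma}$, where $\gamma=\min\{1,(q-2)/2\}$. The bracketing integral is finite, which proves the claim.

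Also, $\|P_g\min(\xi,1)\|\le B\|\xi\|+\|P_g\mathbf 1\{P_g>B\}\|$ for every $B$ and every $\xi\ge-1$. By asymptotic equicontinuity, the last term in \eqref{eq:kkt} is $o_\bP(1)$ on the event $\{R_n\le A^2\}$. Approximating an element $u\in\cC$ by multiples of functions $\xi_g$, we find that on this event
\[
\bG_nu\le\sqrt n\,\langle u,\hat\xi\rangle+o_\bP(1).
\]
Apply this to $\pm u_k$ and use Bessel's inequality. It gives $T_n\le A^2+o_\bP(1)$ on the same event. Hence $\limsup_n\bP(R_n\le A^2)\le\bP(\chi_K^2\le A^2)$, which tends to zero as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
Products below are over the atoms $z$ of $g_0$.

For a location family, let $w(\theta)=\prod_z\sum_l\{1-\cos\eps(\theta_l-z_l)\}$. For small $\eps$, its zeros in $\Theta$ are the atoms, and its frequencies lie in a ball on which $\hat p\ne0$. Hence $w=h^*$ for a bounded trigonometric polynomial $h$, which is a certificate.

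For an exponential family with $\dif\mu/\dif x\ge c$ on a ball, take a nonzero smooth $\varphi\ge0$ supported in that ball. Let $w(\theta)=\prod_z|\theta-z|^2$ and $h=\{w(-\partial)\varphi\}/(\dif\mu/\dif x)$. Integration by parts gives $h^*(\theta)=w(\theta)e^{-A(\theta)}\int e^{\theta^\top x}\varphi(x)\dif x$. In the lattice case, a finitely supported $h$ gives $h^*(\theta)=e^{-A(\theta)}\prod_z\sum_l(e^{\theta_l}-e^{z_l})^2$. In each case $\cZ(g_0)=\supp g_0$.

For normal components, (AN) holds. Indeed, $\int F^qf_0<\infty$ on a small enough complex neighborhood whenever $q/v_+>(q-1)/v_-$, and this is true for $q$ near $2$. If all atoms have variance $v_-$, choose a polynomial $h$ with $h^*(\theta_1,v_-)=\prod_z(\theta_1-z_1)^2$. For $\theta_2>v_-$, the value $h^*(\theta)$ is a Gaussian average of this polynomial and is positive. So $\cZ(g_0)=\supp g_0$.

Suppose instead that an atom $z$ has $z_2>v_-$. For every certificate, $h^*$ is a nonnegative solution of $\partial_{\theta_2}h^*=\frac12\partial^2_{\theta_1}h^*$ that vanishes at $z$. By the strong maximum principle, $h^*=0$ on $[-a,a]\times[v_-,z_2]$. Hence $\cZ(g_0)$ is infinite.
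\end{proof}

\subsection{Two general lemmas under (OS)}

From now on we assume (OS), so that $1/b\le1+\xi_g\le b$. Let $\eps_1,\dots,\eps_n$ be random signs independent of the data. The symbol $\bU$ stands for either $\bG_n$ or the process $h\mapsto n^{-1/2}\sum_i\eps_ih(X_i)$. In both cases
\begin{equation}\label{eq:mom}
\bE\,\bU(h)^2\le\|h\|^2,\qquad \bE\,\bU(h)^4\le3\|h\|^4+4\|h\|_\infty^2\|h\|^2/n .
\end{equation}
We use the following facts about random signs, for sets $T\subset\bR^n$.
\begin{enumerate}
\item[(F3)] (Meir and Zhang, 2003.) If $\phi$ is $L$-Lipschitz and $a$ is any function on $T$, then $\bE\sup_{t\in T}\{\sum_i\eps_i\phi(t_i)+a(t)\}\le\bE\sup_{t\in T}\{L\sum_i\eps_it_i+a(t)\}$.
\item[(F4)] (Talagrand, 2021, Theorem 6.4.1.) If $T$ has $N$ points, with entries bounded by $B$ and pairwise Euclidean distances at least $A$, then $\bE\max_{t\in T}\sum_i\eps_it_i\ge c\min\{A\sqrt{\log N},A^2/B\}$ for a universal $c$.
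\end{enumerate}

\begin{lemma}\label{lem:upper}Suppose that, for each choice of $\bU$, there is a random variable $W$ with $\bE W^2\le N$ and
\begin{equation}\label{eq:width}
|\bU(\xi_g)|\le W\,(\|\xi_g\|+\rho/\sqrt n)\qquad\text{for all }g\in\cG .
\end{equation}
Then $\bE L_n+\bE R_n\le C(N+\rho^2)$. With the $W$ that belongs to $\bG_n$, we also have $L_n\le2W(\sqrt{R_n}+\rho)$.
\end{lemma}

\begin{proof}
On $[1/b-1,b-1]$, the function $\log(1+x)$ is $b$-Lipschitz and at most $x-cx^2$. Hence $\int\log(1+\xi_g)f_0\,\dif\mu\le-c\|\xi_g\|^2$, and
\[
\tfrac12L_n+\tfrac c2R_n\le\sup_g\big\{\sqrt n\,\bG_n\log(1+\xi_g)-\tfrac c2n\|\xi_g\|^2\big\}.
\]
By symmetrization and (F3), the expectation of the right side is at most
\[
2\,\bE\sup_g\Big\{b\sum_i\eps_i\xi_g(X_i)-\tfrac c4n\|\xi_g\|^2\Big\}
\le2\,\bE\sup_{r\ge0}\{bW(r+\rho)-\tfrac c4r^2\}\le C(N+\rho^2).
\]
The last claim follows from $L_n\le2\sum_i\hat\xi(X_i)=2\sqrt n\,\bG_n\hat\xi$.
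\end{proof}

\begin{lemma}\label{lem:lower}
Fix $a\ge1$. Let $\cK\subseteq\{\xi_g:g\in\cG\}$ be symmetric about one of its points, with $n\|\xi\|^2\le aM$ for all $\xi\in\cK$. Suppose $\cK$ contains $e^{M/a}$ points whose pairwise distances satisfy $n\|\xi-\xi'\|^2\ge M/a$. Then for each $\eta>0$ there are $c_\eta>0$ and $M_\eta$, depending only on $a,b,\eta$, such that
\[
\bP(L_n\ge c_\eta M)\ge1-\eta\qquad\text{whenever }M\ge M_\eta .
\]
Moreover, for each fixed $\delta>0$ and large $M$, the minimax chi-square risk over $\{g:n\|\xi_g\|^2\le\delta M\}$ is at least $cM/n$, with $c$ depending on $a,b,\delta$.
\end{lemma}

\begin{proof}
Let $\Psi$, $\Psi_\eps$ and $\Sigma$ be the suprema over $\cK$ of $\sum_i\xi(X_i)$, $\sum_i\eps_i\xi(X_i)$ and $\sum_i\xi^2(X_i)$.

For a pair of the separated points, Chernoff's bound gives $\sum_i(\xi-\xi')^2(X_i)\ge M/(2a)$ except with probability $e^{-c_0M}$, where we may take $c_0\le1/a$. Keep $\lfloor e^{c_0M/4}\rfloor$ of the points. A union bound and (F4), applied conditionally on the data, give $\bE\Psi_\eps\ge cM$ for large $M$.

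Subtracting the center of $\cK$ from every element changes neither $\bE\Psi$ nor $\bE\Psi_\eps$, and it makes the class symmetric about zero. The lower symmetrization inequality then gives $\bE\Psi\ge\frac12\bE\Psi_\eps\ge cM$. By symmetrization and (F3),
\[
\bE\Sigma\le aM+4b\,\bE\Psi_\eps\le C_1\bE\Psi .
\]
The Efron--Stein inequality gives $\operatorname{Var}\Psi\le2\bE\Sigma+2aM\le C\,\bE\Psi$. So for large $M$, with probability at least $1-\eta$, we have $\Psi\ge\frac12\bE\Psi$ and $\Sigma\le2C_1\bE\Psi/\eta$.

For $0\le t\le1/2$ and $\xi=\xi_g\in\cK$, the function $t\xi$ corresponds to $(1-t)g_0+tg\in\cG$ and is at least $-1/2$. Since $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, we obtain $L_n/2\ge t\Psi-t^2\Sigma$. Taking $t=\min\{1/2,\eta/(8C_1)\}$ proves the first claim.

For the second, apply Fano's inequality to the separated points multiplied by a small constant $t$. Each of the resulting $n$-sample laws has Kullback--Leibler divergence at most $t^2aM$ from the law under $f_0$.
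\end{proof}

\subsection{Bounds on the empirical process}

Put $Y(\theta)=\bU(P_\theta)$, a continuous function on $\Theta'$. With $\nu=g-g_0$ we have $\bU(\xi_g)=\int Y\dif\nu$ and $\|\xi_g\|\asymp\|\nu\|_{-s}$. For a random variable $T$, write $\|T\|_p=(\bE|T|^p)^{1/p}$.

Take an orthonormal basis $(\psi_\lambda)$ of compactly supported wavelets of regularity greater than $\max(s,3)$. Start it at a level $j_0$ so large that every basis function whose support meets $\Theta$ is supported in $\Theta'$. Only these functions are used below, and the scaling functions are counted in level $j_0$. For $\lambda$ of level $j$, put
\[
e_\lambda=2^{-js}\psi_\lambda,\qquad \zeta_\lambda=2^{js}\int Y\psi_\lambda\,\dif\theta=\bU(P_{2^{js}\psi_\lambda}).
\]
Then $Y=\sum_\lambda\zeta_\lambda e_\lambda$ uniformly on $\Theta$, summing level by level. At each point only boundedly many $e_\lambda$ of a given level are nonzero, and $|\partial^ae_\lambda|\le C2^{-j(\alpha-|a|)}$ for $|a|\le3$. The wavelet characterization of $H^{-s}$ (Meyer, 1992), together with (OS) and \eqref{eq:mom}, gives
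\begin{equation}\label{eq:wav}
\sum_\lambda\Big(\int e_\lambda\,\dif\nu\Big)^2\le C\|\nu\|_{-s}^2,\qquad
\bE\Big(\sum_\lambda a_\lambda\zeta_\lambda\Big)^2\le C\sum_\lambda a_\lambda^2 .
\end{equation}
For a set $S$ of diameter at most $C2^{-i}$, let $m_j(S)$ be the largest $|\zeta_\lambda|$ among the level-$j$ functions whose support meets $S$. Bounding the maximum of the squares by their sum gives
\begin{equation}\label{eq:max}
\|m_j(S)\|_2\le C2^{(j-i)_+d/2}.
\end{equation}
The assumption $s>d$ says that $\alpha>d/2$. It makes $\sum_j2^{-j\alpha}m_j(S)$ converge.

We also need a bound for bump functions. Let $\varphi_Q$ be a fixed smooth compactly supported function, translated and dilated to the cube $Q$. For any finite family of cubes for which the supports of the $\varphi_Q$ have bounded overlap,
\begin{equation}\label{eq:bump}
\sum_Qr_Q^{2\alpha}\Big(\int\varphi_Q\,\dif\nu\Big)^2\le C\|\nu\|_{-s}^2 .
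\end{equation}
Indeed, $\|\sum_Qa_Q\varphi_Q\|_{H^t}^2\le C\sum_Qa_Q^2r_Q^{d-2t}$ for integers $t\ge0$, by bounded overlap. Interpolation extends this to $t=s$, and \eqref{eq:bump} is the dual inequality.

\begin{proposition}\label{pro:tree}
For all $g_0\in\cG$ and $m\ge1$ there is a $W$ with $\bE W^2\le CD_m$ and
\[
|\bU(\xi_g)|\le W\big(\|\xi_g\|+\sqrt{D_m/m}\big)\qquad\text{for all }g\in\cG .
\]
The constant $C$ does not depend on $g_0$, $m$ or $n$.
\end{proposition}

\begin{proof}
In this proof, resolvable means $m$-resolvable. The parent of a resolvable cube is resolvable, and all sufficiently small cubes are unresolvable. Call a cube a \emph{leaf} if it meets $\Theta$ and is maximal among the unresolvable cubes of side at most $2^{-j_0}$. The leaves are disjoint and cover $\Theta$. Each has side $2^{-j_0}$ or a resolvable parent, so there are at most $CD_m$ of them.

The dilated leaves $3Q$ have bounded overlap. To see this, suppose $3Q\cap3Q'\ne\emptyset$ and $r_{Q'}\le r_Q/8$. The parent $Q''$ of $Q'$ is resolvable, and $7Q''\subseteq7Q$. Then $Q$ is resolvable, a contradiction. So overlapping dilated leaves have comparable sizes.

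Take $\mathbf 1_Q\le\varphi_Q\le\mathbf 1_{3Q}$. Then $g(Q)\le|\int\varphi_Q\dif\nu|+g_0(7Q)$, and $r_Q^\alpha g_0(7Q)<m^{-1/2}$ for each leaf. By \eqref{eq:bump},
\begin{equation}\label{eq:leaf}
\sum_{Q\text{ leaf}}r_Q^{2\alpha}\{g(Q)+g_0(Q)\}^2\le C\big(\|\nu\|_{-s}^2+D_m/m\big).
\end{equation}

Call $\lambda$ \emph{coarse} if the support of $\psi_\lambda$ meets a resolvable cube of the same level, and \emph{fine} otherwise. There are at most $CD_m$ coarse indices. By \eqref{eq:wav}, they contribute at most $C(\sum_{\text{coarse}}\zeta_\lambda^2)^{1/2}\|\nu\|_{-s}$ to $|\int Y\dif\nu|$.

Let $\theta\in\Theta$ lie in a leaf $Q$ of side $2^{-i}$. The cubes containing $\theta$ at levels $j_0\le j<i$ are resolvable, so only fine indices of level $j\ge i$ are nonzero at $\theta$. Hence
\[
\sum_{\text{fine}}|\zeta_\lambda e_\lambda(\theta)|\le C\sum_{j\ge i}2^{-j\alpha}m_j(Q)=:r_Q^\alpha W_Q ,
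\]
and $\|W_Q\|_2\le C$ by \eqref{eq:max}. The fine indices therefore contribute at most $\sum_QW_Qr_Q^\alpha\{g(Q)+g_0(Q)\}$. By the Cauchy--Schwarz inequality and \eqref{eq:leaf}, the claim holds with $W^2=C(\sum_{\text{coarse}}\zeta_\lambda^2+\sum_QW_Q^2)$.
\end{proof}

\begin{proposition}\label{pro:atoms}
If $g_0$ is finitely discrete, then \eqref{eq:width} holds with $\rho=1$ and $\bE W^2\le C\kappa_n$, where $C$ may depend on $g_0$.
\end{proposition}

\begin{proof}
If $\alpha<2$, apply Proposition~\ref{pro:tree} with $m=n^2$ and use $D_m\le C\log n$. Now let $\alpha\ge2$. We may assume that $n$ is large, since Proposition~\ref{pro:tree} with $m=n^2$ covers bounded $n$.

\emph{Step 1: expansion at an atom.} Fix an atom $z$. The series $\dot Y(z)=\sum_\lambda\zeta_\lambda\nabla e_\lambda(z)$ converges in $L_2(\bP)$, since $\alpha>1$. Let
\[
\mathrm{Rem}_z(\theta)=Y(\theta)-Y(z)-\dot Y(z)^\top(\theta-z),\qquad
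H_i=\sum_{\lambda\text{ of level}\le i}\zeta_\lambda\nabla^2e_\lambda(z).
\]
Let $i\ge j_0$ and $B_i=B(z,2^{-i})$, a closed ball. Use Taylor's formula with third-order remainder at levels $j\le i$, and bound the terms separately at levels $j>i$. For $\theta\in\Theta\cap B_i$, this bounds $|\mathrm{Rem}_z(\theta)-\frac12(\theta-z)^\top H_i(\theta-z)|$ by
\[
C\sum_{j\le i}2^{-j(\alpha-3)-3i}m_j(B_i)+C\sum_{j>i}\big\{2^{-j\alpha}m_j(B_i)+2^{-j(\alpha-1)-i}m_j(B_j)\big\}.
\]
By \eqref{eq:max}, with $\alpha'=\min(\alpha,5/2)$, we conclude that on $\Theta\cap B_i$
\begin{equation}\label{eq:taylor}
\big|\mathrm{Rem}_z(\theta)-\tfrac12(\theta-z)^\top H_i(\theta-z)\big|\le2^{-i\alpha'}\Delta_i,\qquad\|\Delta_i\|_2\le C .
\end{equation}

\emph{Step 2: reduction to the remainder.} Choose smooth cutoffs $\varphi_z$ with disjoint supports, each equal to one near its atom. Put
\[
\tilde Y(\theta)=Y(\theta)-\sum_z\varphi_z(\theta)\{Y(z)+\dot Y(z)^\top(\theta-z)\}.
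\]
The subtracted sum is a combination of fixed smooth functions with coefficients bounded in $L_2(\bP)$. Its integral against $\nu$ is at most $W_0\|\nu\|_{-s}$ in absolute value, with $\|W_0\|_2\le C$. Since $\tilde Y$ vanishes at the atoms, it remains to bound $\int|\tilde Y|\dif g$.

There is a smooth compactly supported function that vanishes at the atoms and dominates $\dist(\cdot,\supp g_0)^2$ on $\Theta$. Therefore
\begin{equation}\label{eq:dist}
\int\dist(\theta,\supp g_0)^2\,\dif g(\theta)\le C\|\nu\|_{-s}.
\end{equation}
By \eqref{eq:max}, $\|\sup_\Theta|\tilde Y|\|_2\le C$. So \eqref{eq:dist} takes care of all $\theta$ outside fixed small balls around the atoms. Inside these balls $\tilde Y=\mathrm{Rem}_z$.

\emph{Step 3: the case $\alpha>2$.} Here $\|H_i-H_{i-1}\|_2\le C2^{-i(\alpha-2)}$. Hence $\sup_i|H_i|$ and $\sum_i2^{-i(\alpha'-2)}\Delta_i$ are bounded in $L_2(\bP)$. Applying \eqref{eq:taylor} on each shell $B_i\setminus B_{i+1}$ gives $|\mathrm{Rem}_z(\theta)|\le W_1|\theta-z|^2$ with $\|W_1\|_2\le C$. Now \eqref{eq:dist} finishes this case.

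\emph{Step 4: the case $\alpha=2$.} Let $I=\lceil\frac14\log_2n\rceil$. For $j_0\le i<i'$, each entry of $H_{i'}-H_i$ has the form $\bU(P_\tau)$, where
\[
\tau=\sum_{i<j\le i'}\ \sum_{\lambda\text{ of level }j}\partial^ae_\lambda(z)\,2^{js}\psi_\lambda,\qquad|a|=2 .
\]
Here $\|P_\tau\|^2\le C(i'-i)$. The total variation of $\tau$ is at most $C2^{2i'}$, so $\|P_\tau\|_\infty\le C\sqrt n$ when $i'\le I$. By \eqref{eq:mom}, $\bE|H_{i'}-H_i|^4\le C(i'-i)^2$ for $i'\le I$.

Write each $H_i-H_{j_0}$ as a sum of increments over dyadic blocks of indices, at most one of each length. For $t\le I$, this gives
\[
\Big\|\max_{i\le t}|H_i|\Big\|_4\le C+C\sum_{k:\,2^k\le t}\big(t2^{-k}\cdot2^{2k}\big)^{1/4}\le C\sqrt t .
\]
Also $\|\max_{i\le t}\Delta_i\|_2\le C\sqrt t$. The variable $W_*=\sum_{i>I}2^{-2(i-I)}(|H_i-H_I|+\Delta_i)$ satisfies $\|W_*\|_2\le C$.

Let $l_0$ be a large constant and $l_1=\lfloor\log_2I\rfloor$. Put $A_l=B_{2^l}\setminus B_{2^{l+1}}$ for $l_0\le l<l_1$, and $A_{l_1}=B_{2^{l_1}}$. Apply \eqref{eq:taylor} on each shell, replacing $H_i$ by $H_I$ when $i>I$. Since $2^{-2I}\le n^{-1/2}$, we obtain
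\begin{equation}\label{eq:block}
|\mathrm{Rem}_z(\theta)|\le W_l'\,2^{l/2}|\theta-z|^2+W_*n^{-1/2}\quad\text{on }\Theta\cap A_l,\qquad\|W_l'\|_2\le C .
\end{equation}

It remains to control the mass of $g$ on the sets $A_l$. Let $w\ge0$ be smooth, supported in $B(0,2)$ and equal to $|\theta|^2$ on $B(0,1)$. Put $w_i(\theta)=2^{-2i}w(2^i(\theta-z))$. Since $2s=d+4$, for $i\le i'$ we have
\[
|\langle w_i,w_{i'}\rangle_{H^s}|\le C2^{-(i+i')(d+2)}\int|\hat w(2^{-i}\omega)|(1+|\omega|)^{d+4}\dif\omega\le C2^{-(i'-i)(d+2)}.
\]
The Gram matrix of the $w_i$ is therefore bounded, and $\sum_i(\int w_i\dif\nu)^2\le C\|\nu\|_{-s}^2$. For $2^{l-1}<i\le2^l$ and $l\ge l_0$, the function $w_i$ vanishes at all atoms and equals $|\theta-z|^2$ on $A_l$. Hence
\[
\sum_l2^l\Big(\int_{A_l}|\theta-z|^2\,\dif g\Big)^2\le C\|\nu\|_{-s}^2 .
\]
By \eqref{eq:block} and the Cauchy--Schwarz inequality, the integral of $|\mathrm{Rem}_z|$ over $\bigcup_lA_l$ is at most $C(\sum_lW_l'^2)^{1/2}\|\nu\|_{-s}+W_*n^{-1/2}$. There are $O(\log\log n)$ values of $l$. Summing over the atoms completes the proof.
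\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

The first part follows from Proposition~\ref{pro:atoms} and Lemma~\ref{lem:upper}.

For the second, let $z$ be an interior atom and $\mathbf e_1$ the first coordinate vector. Put $\tau_t=\delta_{z+t\mathbf e_1}+\delta_{z-t\mathbf e_1}-2\delta_z$. The inner products of these measures in $H^{-s}$ are
\[
\Gamma(t,t')=\int(2-2\cos t\omega_1)(2-2\cos t'\omega_1)(1+|\omega|^2)^{-s}\dif\omega .
\]
Let $t'\le t$ be small. For upper bounds, use $2-2\cos x\le C\min(1,x^2)\le C|x|^\beta$ for $0\le\beta\le2$. For lower bounds, integrate over $1\le|\omega|\le1/t$. If $\alpha<2$, fix $0<\eps<\min(\alpha,2-\alpha)$ and take $\beta=\alpha+\eps$ in the factor containing $t'$. If $\alpha=2$, take $\beta=2$. This yields
\[
\begin{array}{lll}
\alpha<2:&\Gamma(t,t)\asymp t^{2\alpha},&0\le\Gamma(t,t')\le Ct^{\alpha-\eps}t'^{\,\alpha+\eps},\\[3pt]
\alpha=2:&\Gamma(t,t)\asymp t^4\log(1/t),&0\le\Gamma(t,t')\le Ct^2t'^2\log(1/t).
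\end{array}
\]

Let $K$ be a large constant. Put $t_l=K^{-l}$ if $\alpha<2$, and $t_l=\exp(-K^l)$ if $\alpha=2$. Let $M$ be the largest $l$ with $t_l\ge n^{-1/8}$, so that $M\asymp\kappa_n$. The correlation between $\tau_{t_l}$ and $\tau_{t_{l'}}$ is at most $CK^{-c|l-l'|}$. For large $K$, their correlation matrix therefore has all eigenvalues in $[1/2,2]$.

For $a\in[0,1]^M$, set
\[
g_a=g_0+n^{-1/2}\sum_{l\le M}a_l\,\frac{\tau_{t_l}}{\|\tau_{t_l}\|_{-s}} .
\]
Since $\|\tau_t\|_{-s}\ge ct^2$, the mass removed from $z$ is at most $CMn^{-1/4}$. Thus $g_a\in\cG$ for large $n$, and $n\|\xi_{g_a}-\xi_{g_{a'}}\|^2\asymp|a-a'|^2$. By the Varshamov--Gilbert bound, $\cK=\{\xi_{g_a}\}$ satisfies the conditions of Lemma~\ref{lem:lower}. Hence $L_n\asymp_\bP\kappa_n$.

Finally, $L_n\le2W(\sqrt{R_n}+1)$ with $W=O_\bP(\sqrt{\kappa_n})$, and $\kappa_n\to\infty$. This gives $\kappa_n/R_n=O_\bP(1)$.\qed

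\subsection{Proof of Theorem~\ref{thm:all}}

\emph{Part 1.} Combine Lemma~\ref{lem:upper} with Proposition~\ref{pro:tree} for $m=n$.

\emph{Part 2.} If the support is infinite, then for each $N$ some level contains $N$ cubes of positive mass. They are resolvable for large $n$, so $M_n\to\infty$.

Among $M_n$ resolvable cubes of a common side $r$, choose $M\ge9^{-d}M_n$ cubes $Q_i$ such that the $9Q_i$ are disjoint. Let $\nu_i$ be the restriction of $g_0$ to $7Q_i$, rescaled to have mass $r^{-\alpha}n^{-1/2}$. By resolvability, $\sum_i\nu_i\le g_0$. Let $E=\{a\in\bR^M:\sum_ia_i=0\}$. For $a\in E$ with $\max_i|a_i|\le1$, the measure $g_0+\sum_ia_i\nu_i$ belongs to $\cG$.

Give $E$ the Hilbert norm $\|a\|_*=\sqrt n\,\|\sum_ia_iP_{\nu_i}\|$. Apply \eqref{eq:bump} with bumps equal to one on $7Q_i$ and supported in $9Q_i$. It gives $\|a\|_*\ge c|a|$. So if $G$ is a standard Gaussian vector in $(E,\|\cdot\|_*)$, each coordinate $G_i$ has variance at most $c^{-2}$.

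We now use a volume argument from discrepancy theory (Giannopoulos, 1997). By the inequality of \v{S}id\'ak (1967),
\[
\bP(\max_i|G_i|\le1)\ge\prod_i\bP(|G_i|\le1)\ge\pi_0^M
\]
for a constant $\pi_0>0$. For a large constant $K$, also $\bP(\|G\|_*^2>KM)\le\pi_0^M/2$. Thus the symmetric set
\[
E_0=\{a\in E:\ \max_i|a_i|\le1,\ \|a\|_*^2\le KM\}
\]
has Gaussian measure at least $\pi_0^M/2$. A ball of radius $\eps\sqrt M$ in $(E,\|\cdot\|_*)$ has Gaussian measure at most $(C\eps)^{M-1}$. For a small constant $\eps$, it follows that $E_0$ contains $e^M$ points at pairwise distances at least $\eps\sqrt M$. Lemma~\ref{lem:lower}, applied to $\cK=\{\sum_ia_iP_{\nu_i}:a\in E_0\}$, gives $M_n/L_n=O_\bP(1)$.

\emph{Part 3.} If $g_0$ is $k$-regular, there are at most $C2^{jk}$ cubes of side $2^{-j}$ with $g_0(7Q)>0$, and each has $g_0(7Q)\le C2^{-jk}$. At least $c2^{jk}$ of them meet the support, and these have $g_0(7Q)\ge c2^{-jk}$. Hence, for large $m$,
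\[
D_m\asymp M_m\asymp m^{\gamma/2},\qquad\gamma=\frac{k}{k+\alpha}<1 .
\]
Parts 1 and 2 give $L_n\asymp_\bP n^{\gamma/2}$ and $R_n=O_\bP(n^{\gamma/2})$.

For the lower bound on $R_n$, fix $\eta>0$ and apply Proposition~\ref{pro:tree} with $m=A^2n$, where $A\ge1$. Then $\rho=\sqrt{D_m}/A$ in \eqref{eq:width}, and $W\le C_\eta\sqrt{D_m}$ with probability at least $1-\eta$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, for large $n$ and with probability at least $1-2\eta$,
\[
c_\eta n^{\gamma/2}\le L_n\le C_\eta\big(A^{\gamma/2}n^{\gamma/4}\sqrt{R_n}+A^{\gamma-1}n^{\gamma/2}\big),
\]
where $c_\eta$ and $C_\eta$ do not depend on $A$. Choose $A$ so that $C_\eta A^{\gamma-1}\le c_\eta/2$. Then $R_n\ge c_\eta'n^{\gamma/2}$ on this event. Since $\gamma/2=k/(2k+2s-d)$, the proof is complete.\qed

\subsection{Proofs of Proposition~\ref{pro:os} and Corollary~\ref{cor:demix}}

\begin{proof}[Proof of Proposition~\ref{pro:os}]
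Let $\Theta'$ be an open ball containing $\Theta$. The ratios $p_\theta/p_{\theta'}$ are bounded, because $p$ is positive and continuous and $\nabla\log p$ is bounded outside a compact set.

By Plancherel's theorem, $\int(p*\nu)^2\dif x\asymp\|\nu\|_{-s}^2$. Since $f_0$ is bounded above, this gives the lower bound in (OS). It also bounds the integral of $(p*\nu)^2/f_0$ over any fixed ball, on which $f_0$ is bounded below.

Let $\varphi$ be a smooth cutoff equal to one on $\Theta'$. For $x$ outside a large ball, the function $\theta\mapsto\varphi(\theta)p(x-\theta)$ has $H^s$ norm at most $Cf_0(x)$. Hence $|p*\nu(x)|\le Cf_0(x)\|\nu\|_{-s}$ there, which bounds the rest of the integral.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:demix}]
Let $\nu=\hat g-g_0$. Up to an additive constant, a $1$-Lipschitz function on $\Theta$ extends to a $C$-Lipschitz function supported in a fixed ball. Mollifying it at scale $r\le1$ changes it by at most $Cr$ and gives a function of $H^s$ norm at most $Cr^{1-s}$. By Kantorovich duality, $\mathcal W_1(\hat g,g_0)\le C(r+r^{1-s}\|\nu\|_{-s})$. Optimizing over $r$ gives $\mathcal W_1(\hat g,g_0)\le C\|\nu\|_{-s}^{1/s}$.

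If $g_0$ is finitely discrete, first move each point to its nearest atom. The squared cost is at most $C\|\nu\|_{-s}$ by \eqref{eq:dist}, whose proof is valid for every $\alpha$. The resulting weight at $z$ differs from $g_0(\{z\})$ by at most
\[
\Big|\int\varphi_z\,\dif\nu\Big|+C\int\dist(\theta,\supp g_0)^2\,\dif\hat g(\theta)\le C\|\nu\|_{-s}.
\]
Hence $\mathcal W_2^2(\hat g,g_0)\le C\|\nu\|_{-s}$. Both claims now follow from $\|\nu\|_{-s}^2\le CR_n/n$, Jensen's inequality, and the bounds on $\bE R_n$ in Theorems~\ref{thm:finite} and~\ref{thm:all}.
\end{proof}

\end{document}
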